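\documentclass[12pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\td}{\mathrm{trdeg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\val}{\mathrm{val}}

\title{On imaginaries in lovely pairs of geometric fields}
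\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the imaginaries of lovely pairs $(K,P)$ of geometric fields, in all characteristics. Each is interdefinable with an orbit of the $P$-points of an algebraic groupoid acting on a set interpretable in $K$ alone. For dense pairs of real closed, $p$-adically closed or algebraically closed valued fields, algebraic groups are enough. The classifications of Pillay for algebraically closed fields and of Zhu for pseudofinite fields hold up to finite ambiguity. They do not reach valued fields, where we show that a new kind of imaginary occurs.
\end{abstract}

\section*{Introduction}

Naming a subfield $P$ of a field $K$ creates new quotients, such as the group $K/P$ or the set of planes in the $P$-vector space $K$. The problem addressed here is to find all of them, that is, to describe the imaginaries of the pair $(K,P)$ in terms of those of $K$.

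The model case is a proper pair of algebraically closed fields. Such pairs do have new imaginaries \cite{PV}, and Pillay \cite{Pil} showed that each one is interalgebraic with an orbit $G(P)\cdot u$, where $G$ is an algebraic group over $P$ acting rationally on a variety. His proof rests on the stability of the pair. Zhu \cite{Zhu} recently transferred this result to lovely pairs of pseudofinite fields with constants, by way of a generic automorphism. Neither method applies to valued fields, which are not simple and have imaginaries of their own.

We solve the problem for all geometric fields at once. Let $T$ be a complete theory of infinite fields, of any characteristic, in a language $L$ which may carry extra structure, and let $\F=\dcl(\emptyset)$. We assume throughout that:
\begin{itemize}
\item in every model, an element is $L$-algebraic over a set $A$ exactly when it is algebraic over the field $\F(A)$;
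\item the models are perfect, and $\exists^\infty$ is eliminated.
\end{itemize}
The second item follows from the first \cite{JY}. These assumptions cover algebraically closed, real closed and $p$-adically closed fields, algebraically closed valued fields, henselian fields of characteristic zero and perfect PAC fields.

Let $L_P=L\cup\{P\}$ and let $T_P$ be the theory of lovely pairs of models of $T$, in the sense of Berenstein and Vassiliev \cite{BV}. For real closed, $p$-adically closed and algebraically closed valued fields, it is the theory of proper dense pairs (see \cite{vdD,CEPR}). Our result is as follows.

\begin{Theorem*}[Theorem~\ref{main} and Proposition~\ref{groups}]
Let $e$ be an imaginary of $(K,P)\models T_P$. There is an algebraic groupoid $\G$ acting on a set $S$, where $S$ and the action are $L$-interpretable without parameters, such that $e$ is interdefinable with an orbit of $\G(P)$ in $S$.

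Suppose also that
\begin{equation}\tag{$*$}
M^{\alg}=M\,\F^{\alg}\quad\text{for every }M\models T.
\end{equation}
Then the orbit can be taken of the form $G_b(P)\cdot u$, where $(G_b)_b$ is a family of algebraic groups and $b$ is a tuple in $P$.
\end{Theorem*}

Condition $(*)$ holds for algebraically closed fields, valued or not, and for real closed and $p$-adically closed fields. It holds for any bounded field once an elementary substructure is named. Whenever the imaginaries of $T$ are known, one thus gets sorts in which $T_P$ eliminates imaginaries. For algebraically closed valued fields and $p$-adic fields, $S$ can be taken in the geometric sorts \cite{HHM,HMR}. For real closed fields, double cosets suffice (Corollary~\ref{rcf}).

Our sorts are more general than Pillay's: the groups may be disconnected, and the actions need only be $L$-definable. In exchange, the elimination is exact. If $T$ geometrically eliminates imaginaries, then algebraic actions suffice up to interalgebraicity, as in the theorems of Pillay and Zhu (Proposition~\ref{algebraic}). For valued fields they do not suffice, even together with all the imaginaries of $K$ (Proposition~\ref{acvf}).

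The method comes from work of Pillay, Point and Rideau-Kikuchi \cite[Section~2]{PPR} on groups in fields with generic derivations. They attach to a definable set its finitely many types of top rank in an $\omega$-stable reduct. They then use definability of dimension to show that the remaining generic information, read on a prolongation, is definable in the underlying field. We use these two steps to code a set, rather than to build a group chunk. The difficulty is that a pair has no canonical prolongation. We show that the minimal ones are unique up to an algebraic groupoid, and this is the groupoid of the theorem. Coding imaginaries by definable generic data, and the role of groupoids in internality, both go back to Hrushovski \cite{Hru14,Hru12}.

Some results on ordered pairs should also be mentioned. For the real field with a small dense predicate, Berenstein, Ealy and G\"unayd\i n \cite{BEG} reduced imaginaries to codes of small sets. Eleftheriou \cite{Ele} eliminated the imaginaries of the structure induced on $P$. According to \cite{Zhu}, Boxall's thesis \cite{Box} improves Pillay's theorem to weak elimination. That thesis also studies dense pairs of real closed fields. We have not seen it, and our results in the real closed case may overlap with it. Dense pairs of o-minimal fields with transcendental functions are not covered here.

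\section{Geometric fields with a lovely subfield}

We work in a sufficiently saturated and strongly homogeneous $(K,P)\models T_P$, so that interdefinability can be tested with automorphisms. Types over $K$ are realized in an elementary extension $(K^*,P^*)$ which is $|K|^+$-saturated and strongly $|K|^+$-homogeneous. Sets definable in $K$ are also read in $K^*$.

Algebraic geometry takes place in a large algebraically closed field $\U\supseteq K^*$. Varieties are Zariski closed subsets of affine spaces over $\U$, and irreducible means geometrically irreducible. \emph{Constructible} means definable in the pure field $\U$. A constructible map defined over a perfect field $F$ sends $F$-points to $F$-points. We write $\loc(a/F)$ for the locus of $a$ over $F$.

We have $P\preccurlyeq K$, and elementary extensions of fields are regular. So the loci over $P$, $K$ or $P^*$ of tuples from $K^*$ are geometrically integral. Also, $K$ and $P^*$ are linearly disjoint over $P$.

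If $Z$ is $L$-definable over a subfield $A$ of $K$ containing $\F$, then $\dim Z$ is the largest value of $\td(z/A)$ for $z\in Z(K^*)$, with $\dim\emptyset=-\infty$. This dimension does not depend on $A$, is additive, and is definable in families.

A tuple $a$ is \emph{$P$-independent} if it is algebraically independent from the predicate over $\F$ and those coordinates of $a$ which satisfy the predicate.

\begin{Fact}[{\cite[Section~2]{BV}}]\label{bv}
The following hold in any $\kappa$-saturated model of $T_P$, where $\kappa>|T|$, for sets and tuples of size less than $\kappa$.
\begin{enumerate}
\item Every non-algebraic $L$-type in one variable over a set $A$ has a realization in $P$, and a realization which is not algebraic over $A\cup P$.
\item Two $P$-independent tuples with the same $L$-type, whose coordinates lie in $P$ at the same places, have the same $L_P$-type.
\end{enumerate}
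\end{Fact}

\begin{Definition}
Let $C$ be an irreducible variety over $K$ and let $k\geq 0$. For $L$-definable sets $Z,Z'\subseteq C(K)\times K^n$, we write $Z\sim_k Z'$ if
\[
\dim\{c\in C(K) : \dim (Z\triangle Z')_c\geq k\}<\dim C.
\]
When $C$ is defined over $P$, a pair $(c,x)\in C(P^*)\times (K^*)^n$ is \emph{$k$-general} if $c$ is generic in $C$ over $P$ and $\td(x/KP^*)\geq k$.
\end{Definition}

The relation $\sim_k$ is an equivalence relation, and it is $L$-definable in families. If $(c,x)$ is $k$-general then $c$ is also generic over $K$, by linear disjointness.

\begin{Lemma}\label{general}
Let $C$ be defined over $P$. Then $Z\sim_k Z'$ if and only if $Z$ and $Z'$ contain the same $k$-general pairs.
\end{Lemma}

\begin{proof}
Let $D=Z\triangle Z'$ and $B=\{c:\dim D_c\geq k\}$. If $D$ contains a $k$-general pair $(c,x)$, then $c\in B$, so $\dim B=\dim C$.

Conversely, let $c\in B(K^*)$ be generic in $C$ over $K$. Applying Fact~\ref{bv}.1 to one coordinate at a time, we may assume that a transcendence basis of $c$ over $K$ lies in $P^*$. The other coordinates are algebraic over $P$ and this basis, so they lie in $P^*$ too. Now choose $x\in D_c$ with $\td(x/K(c))\geq k$. By the other half of Fact~\ref{bv}.1, we may assume that $\td(x/KP^*)\geq k$.
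\end{proof}

The next lemma plays the role of \cite[Lemma~2.4]{PPR}.

\begin{Lemma}\label{trace}
Let $C$ be an irreducible variety over $P$, let $Y\subseteq C\times\A^n$ be an irreducible variety over $K$ which dominates $C$, and let $k=\dim Y-\dim C$. For every $L_P$-definable $X\subseteq K^n$, there is an $L$-definable $Z\subseteq Y(K)$, unique up to $\sim_k$, such that for all $k$-general pairs $(c,x)$,
\[
(c,x)\in Z\iff (c,x)\in Y\text{ and }x\in X.
\]
\end{Lemma}

We call $Z$ the \emph{trace} of $X$ on $Y$.

\begin{proof}
Let $(c,x)\in Y$ be $k$-general. Then $\td(x/K(c))\leq k\leq\td(x/KP^*)$, so $x$ is algebraically independent from $KP^*$ over $K(c)$. By transitivity, $K(c,x)$ is independent from $P^*$ over $P(c)$. Hence the tuple $(K,c,x)$ is $P$-independent, and a coordinate of $x$ lies in $P^*$ exactly when it is algebraic over $P(c)$. By Fact~\ref{bv}.2, the $L_P$-type over $K$ of a $k$-general pair on $Y$ is determined by its $L$-type over $K$.

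The $k$-general pairs form a type-definable set over $K$. Indeed, a tuple $y$ is algebraically independent over $KP^*$ if and only if the products of the monomials in $y$ with the elements of a $P$-basis of $K$ are linearly independent over $P^*$. So the $L$-types of the $k$-general pairs on $Y$ with $x\in X$, and of those with $x\notin X$, form two disjoint compact sets. An $L$-formula separating them gives $Z$. Uniqueness is Lemma~\ref{general}.
\end{proof}

\section{Generic types}

Let $L_D$ be Delon's language \cite{Del}. It consists of the field operations, predicates for linear independence over $P$, and functions giving the coordinates of an element in the $P$-span of an independent tuple. All of these are $L_P$-definable. The $L_D$-substructures of $K^*$ are the subfields $A$ which are linearly disjoint from $P^*$ over $A\cap P^*$.

Since $K^*/P^*$ is regular, $K^*$ is an $L_D$-substructure of $((K^*)^{\alg},(P^*)^{\alg})$. This is a proper pair of algebraically closed fields, and its theory is $\omega$-stable \cite{Poi}.

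For a non-empty $L_P$-definable $X\subseteq K^n$, let $\Sigma_X$ be the space of quantifier free $L_D$-types over $K$ of the elements of $X(K^*)$.

\begin{Lemma}\label{generic}
The space $\Sigma_X$ has a last non-empty Cantor--Bendixson derivative, and this derivative is finite.
\end{Lemma}

\begin{proof}
The space $\Sigma_X$ is a continuous image of the space of $L_P$-types of $X$ over $K$, so it is compact. A non-empty closed subset without isolated points would give an infinite binary tree of consistent quantifier free $L_D$-formulas, contradicting $\omega$-stability. So some derivative is empty, and the lemma follows by compactness.
\end{proof}

We call the points of this derivative the \emph{generic types} of $X$. An automorphism $\sigma$ of $(K,P)$ sends the generic types of $X$ to those of $\sigma X$.

We now describe quantifier free types geometrically. For $x\in(K^*)^n$, let $A_x$ be the $L_D$-substructure generated by $K$ and $x$, and let $E_x=A_x\cap P^*$.

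\begin{Lemma}\label{Ex}
The field $E_x$ is the smallest field $E$ between $P$ and $P^*$ such that the ideal of $x$ over $KP^*$ is defined over $KE$. It is finitely generated over $P$, and $A_x=KE_x(x)$.
\end{Lemma}

\begin{proof}
Call $E$ admissible if this ideal is defined over $KE$, that is, if $KE(x)$ and $KP^*$ are linearly disjoint over $KE$. The fields $KE$ and $P^*$ are always linearly disjoint over $E$. So $E$ is admissible if and only if $KE(x)$ and $P^*$ are linearly disjoint over $E$. In that case $KE(x)$ is an $L_D$-substructure meeting $P^*$ in $E$, so $A_x\subseteq KE(x)$ and $E_x\subseteq E$.

The field $E_x$ is itself admissible, because $KE_x(x)\subseteq A_x$. Finally, the ideal is finitely generated, so some admissible $E$ is finitely generated over $P$. Hence so is its subfield $E_x$.
\end{proof}

Let $c$ be a finite tuple generating $E_x$ over $P$. Let $F_x\subseteq K$ be generated over $P$ by the field of definition of $\loc(c,x/K)$. This is the smallest field $F$ between $P$ and $K$ such that $FE_x(x)$ and $K$ are linearly disjoint over $F$. In particular it does not depend on $c$.

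A \emph{frame} of $x$ is a pair $(v,c)$ of finite tuples with $P(v)=F_x$ and $P(c)=E_x$. To a frame we attach the varieties
\[
V=\loc(v/P),\qquad C=\loc(c/P),\qquad W=\loc(v,c,x/P).
\]
Note that $(v,c)$ is generic in $V\times C$ over $P$. We write $W_v$, $W_c$ and $W_{v,c}$ for the fibers of $W$.

\begin{Lemma}\label{fibers}
\begin{enumerate}
\item We have $W_v=\loc(c,x/K)$, $W_c=\loc(v,x/P^*)$ and $W_{v,c}=\loc(x/KP^*)$.
\item Any automorphism of $\U$ over $P$ which preserves $W_v$ fixes $v$, and any which preserves $W_c$ fixes $c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The three fibers are $\loc(c,x/P(v))$, $\loc(v,x/P(c))$ and $\loc(x/P(v,c))$. The first equality holds by definition of $F_x$. The second holds because $A_x$ and $P^*$ are linearly disjoint over $P(c)$. For the third, $P(v,c,x)$ is linearly disjoint from $K$ over $P(v)$, hence from $K(c)$ over $P(v,c)$. Together with Lemma~\ref{Ex}, this shows that the ideal of $x$ over $KP^*$ is defined over $P(v,c)$.

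An automorphism preserving a variety fixes its field of definition pointwise. This proves the second item for $v$. Let $E\subseteq P(c)$ be generated over $P$ by the field of definition of $W_c$. Then the ideal of $x$ over $P^*(v)$ is defined over $E(v)$. By the previous paragraph, it generates the ideal of $x$ over $KP^*$. So $E=P(c)$ by Lemma~\ref{Ex}.
\end{proof}

\begin{Definition}
A \emph{web} is a triple $(V,C,W)$ of irreducible varieties such that $W\subseteq V\times C\times\A^n$ dominates $V\times C$. It is \emph{$N$-rigid} if the following holds, and also holds with the roles of $V$ and $C$ exchanged: for generic $(v_1,\dots,v_N,c)\in V^N\times C$, the only $c'\in C$ such that $W_{v_i,c'}=W_{v_i,c}$ for all $i\leq N$ is $c'=c$.
\end{Definition}

\begin{Lemma}\label{rigid}
The web attached to a frame is $N$-rigid for all large $N$.
\end{Lemma}

\begin{proof}
Let $(v_i)_{i<\omega}$ be independent generic points of $V$ over $P(c)$. Suppose that $c'\in C$ satisfies $W_{v_i,c'}=W_{v_i,c}$ for all $i$. By compactness, it suffices to show that $c'=c$.

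Some $v_i$ is generic over $P(c,c')$. So $W_c$ and $W_{c'}$ have the same generic fiber over $V$. Since $W_c$ is irreducible and dominates $V$, it is the only component of $W_{c'}$ which dominates $V$. It is therefore definable in $\U$ over $P(c')$, and by Lemma~\ref{fibers}.2, so is $c$. It follows that $c'$ is generic in $C$ over $P$.

Let $\tau\in\Aut(\U/P)$ send $c$ to $c'$. Then $W_{c'}=\tau(W_c)$ is irreducible, hence equal to $W_c$. By Lemma~\ref{fibers}.2 again, $c'=\tau(c)=c$. The other half of the statement is proved in the same way.
\end{proof}

\section{Groupoids}

\begin{Definition}
An \emph{algebraic groupoid} is a groupoid $\G$ whose objects, morphisms and structure maps are constructible over the prime field. Its points in a perfect field $F$ form a groupoid $\G(F)$.

A \emph{$\G$-set} is a set $S$ with a map $\pi$ to the objects of $\G(K)$ and an action of $\G(K)$, in which a morphism $o\to o'$ sends $\pi^{-1}(o)$ to $\pi^{-1}(o')$. We require all of these to be $L$-interpretable without parameters.

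The \emph{orbit sort} of $(\G,S)$ is the set of orbits $\G(P)\cdot u$, for $u\in S$ with $\pi(u)$ in $P$. It is a \emph{group sort} if each morphism of $\G$ has the same source and target.
\end{Definition}

Orbit sorts are interpretable in $T_P$ without parameters. Those of the trivial groupoid are the imaginary sorts of $T$. In a group sort, $\G$ is a family of constructible groups, and these are algebraic groups by the Weil--Hrushovski theorem.

By a \emph{generic bijection} between irreducible varieties we mean the germ, at the generic point, of a constructible bijection between dense constructible subsets. In characteristic zero this is just a birational map. An \emph{isomorphism} between webs $(V,C,W)$ and $(V',C',W')$ is a pair $\gamma=(g,h)$ of generic bijections $g:V\to V'$ and $h:C\to C'$ such that
\[
W'_{g(v),h(c)}=W_{v,c}\quad\text{for generic }(v,c)\in V\times C.
\]

\begin{Lemma}\label{groupoid}
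Fix integers $l,m,n,\delta,N$. Consider the $N$-rigid webs with $V\subseteq\A^l$, $C\subseteq\A^m$ and $W\subseteq\A^{l+m+n}$, all three cut out by polynomials of degree at most $\delta$. The codes of these webs and of their isomorphisms form an algebraic groupoid $\G$.
\end{Lemma}

\begin{proof}
Irreducibility and dimension are definable in constructible families, and hence so are conditions on generic points. So the webs in question form a constructible family.

Let $(g,h)$ be an isomorphism between two of them. Let $\bar v\in V^N$ be generic over all the data, and let $\bar v'=g(\bar v)$. If $c\in C$ is generic over the data and $\bar v$, then $(\bar v',h(c))$ is generic in $(V')^N\times C'$. By rigidity, $h(c)$ is the only $c'\in C'$ such that
\[
W'_{v'_i,c'}=W_{v_i,c}\quad\text{for all }i\leq N.
\]
So $h$ is the germ of a member of a fixed constructible family of maps, whose parameters are the two webs, $\bar v$ and $\bar v'$. By symmetry, the same is true of $g$.

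Being an isomorphism is a constructible condition on the parameters of these two families. So are equality and composition of germs. We conclude by elimination of imaginaries in $\U$.
\end{proof}

A web or an isomorphism in $\G$ belongs to $\G(F)$, for $F$ perfect, exactly when it is invariant under $\Aut(\U/F)$. The closure of the generic graph of $h$ is definable over $\gamma$. Thus $h$ has a representative which is definable over $\gamma$, and by compactness we can choose such representatives uniformly.

Let $\gamma=(g,h)$ be an isomorphism over $K$ from $(V,C,W)$ to $(V',C',W')$. For an $L$-definable $Z\subseteq C(K)\times K^n$, set
\[
\gamma Z=\{(h(c),x):(c,x)\in Z\text{ and }h(c)\text{ is defined}\}.
\]
Since $K$ is perfect, $h$ is a bijection between $C(K)$ and $C'(K)$ outside sets of dimension less than $\dim C$. So this defines an action on $\sim_k$-classes, independent of the choice of representatives.

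Now fix $k$ and an $L$-formula $\phi(c,x;t)$. For $\gamma:o\to o'$ in $\G(K)$, with $o=(V,C,W)$, and for $t$ in $K$, let $Z_t$ be the subset of $C(K)\times K^n$ defined by $\phi(c,x;t)$. Let $S$ be the set of all pairs
\[
(o',\ \gamma Z_t/{\sim_k}).
\]
It is a quotient of the set of pairs $(\gamma,t)$ by an equivalence relation which is $L$-definable without parameters, and it is stable under the action. So $S$ is a $\G$-set.

\begin{Definition}
Let $X\subseteq K^n$ be $L_P$-definable and let $p\in\Sigma_X$. Choose a realization $x$ of $p$ in $K^*$ and a frame $(v,c)$ of $x$. Let $o=(V,C,W)$ be its web and let $Z$ be the trace of $X$ on $W_v$. We call $(o,Z)$ a \emph{presentation} of $(X,p)$.
\end{Definition}

By Lemma~\ref{fibers}, the integer attached to this trace is $k=\td(x/KP^*)$, and $(c,x)$ is a $k$-general pair on $W_v$. If $x'$ also realizes $p$, the isomorphism $A_x\to A_{x'}$ over $K$ turns $(v,c)$ into a frame of $x'$ with the same $v$ and the same web. So $k$ depends only on $p$, and every presentation of $(X,p)$ can be obtained from any given realization of $p$.

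\begin{Proposition}\label{presentation}
Let $(o,Z)$ and $(o',Z')$ be presentations of $(X,p)$ and $(X',p')$, with the same $n$ and $k$.
\begin{enumerate}
\item If $(X,p)=(X',p')$, then there is an isomorphism $\gamma:o\to o'$ over $P$ such that $\gamma Z\sim_k Z'$.
\item If there is such an isomorphism, then $X\cap X'\neq\emptyset$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For the first item, we may assume that the two presentations come from frames $(v,c)$ and $(v',c')$ of the same tuple $x$. Then $P(v)=P(v')$ and $P(c)=P(c')$. So there are birational maps $g$ and $h$ over $P$ with $g(v)=v'$ and $h(c)=c'$. By Lemma~\ref{fibers},
\[
W_{v,c}=\loc(x/KP^*)=W'_{v',c'}.
\]
As $(v,c)$ is generic over $P$, the pair $\gamma=(g,h)$ is an isomorphism.

The map $(c_1,x_1)\mapsto(h(c_1),x_1)$ is a bijection between the $k$-general pairs over $C$ and those over $C'$. For any such pair, $(v,c_1)$ is generic in $V\times C$ over $P$, so $W_{v,c_1}=W'_{v',h(c_1)}$. Hence
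\[
(c_1,x_1)\in Z\iff x_1\in X\cap W_{v,c_1}\iff (h(c_1),x_1)\in Z'.
\]
By Lemma~\ref{general}, $\gamma Z\sim_k Z'$.

For the second item, since $p\in\Sigma_X$, we may assume that $(o,Z)$ comes from a frame $(v,c)$ of some $x\in X(K^*)$. Then $(c,x)$ is a $k$-general pair in $Z$. As $h$ is defined over $P$ and $P^*$ is perfect, $(h(c),x)$ is a $k$-general pair in $\gamma Z$. By Lemma~\ref{general} it lies in $Z'$, so $x\in X'$. Thus $X$ meets $X'$ in $K^*$, and hence in $K$.
\end{proof}

\begin{Theorem}\label{main}
Every imaginary of $T_P$ is interdefinable with an element of an orbit sort.
\end{Theorem}

\begin{proof}
Let $e$ be the code of a class $X$ of an equivalence relation on $K^n$ which is $L_P$-definable without parameters. Let $p$ be a generic type of $X$ and let $(o,Z)$ be a presentation of $(X,p)$. By Lemmas~\ref{rigid} and~\ref{groupoid}, $o$ is an object of $\G(P)$ for an algebraic groupoid $\G$ of webs. Using a formula which defines $Z$, we get a $\G$-set $S$ containing $u=(o,Z/{\sim_k})$. Let $O=\G(P)\cdot u$.

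Any automorphism $\sigma$ of $(K,P)$ extends to $(K^*,P^*)$, so $(\sigma o,\sigma Z)$ is a presentation of $(\sigma X,\sigma p)$. If $\sigma$ fixes $e$ and $p$, then $\sigma O=O$ by Proposition~\ref{presentation}.1. If $\sigma O=O$, then $\sigma X$ meets $X$ by Proposition~\ref{presentation}.2, and so $\sigma e=e$, because distinct classes are disjoint.

By Lemma~\ref{generic}, $p$ has finitely many conjugates over $e$. It follows that $O$ has finitely many conjugates $O_1,\dots,O_r$ over $e$, and that $e$ is definable over each of them by the same formula. So $e$ is interdefinable with the set $\{O_1,\dots,O_r\}$.

It remains to code this set. Let $\G'$ be the groupoid whose objects are $r$-tuples of objects of $\G$. A morphism $(o_i)_i\to(o'_i)_i$ consists of a permutation $\tau$ of $\{1,\dots,r\}$ and morphisms $o_i\to o'_{\tau(i)}$. Then $\G'$ is an algebraic groupoid and $S^r$ is a $\G'$-set. If $u_i\in O_i$, the $\G'(P)$-orbit of $(u_1,\dots,u_r)$ consists of all tuples listing, in some order, one element of each $O_i$. This orbit is interdefinable with $\{O_1,\dots,O_r\}$.
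\end{proof}

\section{Groups}

We say that a $\G$-set, or an orbit in it, is \emph{algebraic} if it comes, by taking $K$-points, from an action of $\G$ which is constructible over the prime field.

\begin{Proposition}\label{groups}
Assume $(*)$. Then every element $O$ of an orbit sort is interdefinable with an element $O'$ of a group sort. If $O$ is algebraic, then $O'$ can be taken algebraic.
\end{Proposition}

\begin{proof}
The proof is a Weil restriction. Write $O=\G(P)\cdot u$ with $u\in S$, and let $o=\pi(u)$. Let $d\in P$ be the code in $\U$ of the isomorphism class of $o$ in $\G(\U)$, and let $F_0\subseteq P$ be the perfect hull of $\F(d)$. Any automorphism of $(K,P)$ which fixes $O$ fixes $F_0$ pointwise.

The isomorphism class of $o$ has a point $o_0$ in $F_0^{\alg}$. Each conjugate of $o_0$ over $F_0$ is isomorphic to $o$ over $P^{\alg}$, and $P^{\alg}=PF_0^{\alg}$ by $(*)$. So there is a finite Galois extension $F_1/F_0$ containing $o_0$, such that each conjugate of $o_0$ is isomorphic to $o$ over $PF_1$. Let $f$ be the minimal polynomial of a generator $\rho_0$ of $F_1$ over $F_0$. Write $o_0=r(\rho_0)$, where $r$ is a tuple of polynomials over $F_0$ of degree less than $\deg f$. Let $b\in F_0$ list the coefficients of $f$ and $r$.

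We code a function on the set of roots of $f$ by its interpolation polynomial. Such a function is then rational over a perfect field $F\supseteq F_0$ exactly when it commutes with $\Aut(\U/F)$. For an object $o'$, let $I_b(o')$ be the set of functions $\psi$ assigning to each root $\rho$ a morphism $\psi(\rho):r(\rho)\to o'$. Let $G_b$ be the group of functions assigning to each root $\rho$ an automorphism of $r(\rho)$.

These definitions make sense whenever $f$ is monic and separable of the given degree and all the $r(\rho)$ are objects. They give constructible families over the prime field. If $I_b(o')$ is non-empty, it is a right $G_b$-torsor, and $\G$ acts on the left by composition.

There is a $P$-point $\psi_0$ of $I_b(o)$. Indeed, in each $\Aut(\U/P)$-orbit of roots, pick one root $\rho$ and a morphism $r(\rho)\to o$ over $P(\rho)=PF_1$, and extend by equivariance.

Let $S'_b$ be the set of pairs $(u',\psi)$, with $u'\in S$ and $\psi$ a $K$-point of $I_b(\pi(u'))$, modulo the diagonal action of $\G(K)$. The group $G_b(K)$ acts on $S'_b$ by $g\cdot[u',\psi]=[u',\psi g^{-1}]$. As $b$ varies, this defines a group sort. Let $O'=G_b(P)\cdot[u,\psi_0]$. Since any two $P$-points of $I_b(o)$ differ by an element of $G_b(P)$,
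\[
O'=\{[u',\psi]:u'\in O\text{ and }\psi\text{ is a $P$-point of }I_b(\pi(u'))\}.
\]
So an automorphism which fixes $O$ also fixes $O'$.

Conversely, suppose that $\sigma$ fixes $O'$, and hence $b$. Then $[\sigma u,\sigma\psi_0]=[u,\psi]$ for some $P$-point $\psi$ of $I_b(o)$. So there is a morphism $\gamma$ with $\gamma u=\sigma u$ and $\gamma\psi=\sigma\psi_0$. The second equation defines $\gamma$ in $\U$ over $P$, so $\gamma\in\G(P)$. Therefore $\sigma O=O$.

If $S$ is algebraic, the same proof works with the $K$-points of the constructible quotient by $\G(\U)$ in place of $S'_b$.
\end{proof}

\begin{Corollary}\label{rcf}
In a dense pair of real closed fields, every imaginary is interdefinable with a tuple $(b,u_0,G_b(P)\,g\,H)$. Here $b$ is a tuple in $P$, $u_0$ is a tuple in $K$, $G_b$ is an algebraic group over $b$, $g\in G_b(K)$, and $H\leq G_b(K)$ is a semialgebraic subgroup defined over $bu_0$.
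\end{Corollary}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{groups}, it suffices to consider an orbit $O=G_b(P)\cdot u$. Real closed fields eliminate imaginaries and have definable choice. So we may assume that $u$ is a tuple in $K$, and that there is a point $u_0\in G_b(K)\cdot u$ which is definable from $b$ and the code of this larger orbit. Then $u_0\in\dcl(O)$. Let $H$ be the stabilizer of $u_0$. The set $\{g:gu_0\in O\}$ is a double coset of $G_b(P)$ and $H$, and it is interdefinable with $O$ over $bu_0$.
\end{proof}

We finish by examining when algebraic orbits are enough.

\begin{Proposition}\label{algebraic}
Assume that every imaginary of $T$ is interalgebraic with a finite tuple from the field. Then every imaginary of $T_P$ is interalgebraic with an algebraic orbit. Under $(*)$, this orbit can be taken in a group sort.
\end{Proposition}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{main}. Let $\mathcal E$ be the equivalence relation of which $X$ is a class. Let $(v,c)$ be the chosen frame, let $Y=W_v$ and let $s=\dim Y$. For subsets of $Y$, the relation $Z_1\sim_k Z_2$ just says that $\dim(Z_1\triangle Z_2)<s$.

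\begin{Claim}\label{finite}
Only finitely many $\mathcal E$-classes in $K$ have a trace on $Y$ of dimension $s$.
\end{Claim}

Let $R$ be the trace of $\mathcal E$ on $Y\times Y$, viewed as a variety over $C\times C$. Let $X'$ be a class whose trace $Z'$ has dimension $s$. Both halves of a $2k$-general pair on $Y\times Y$ are $k$-general. So $R\cap(Z'\times Y)$ and $Z'\times Z'$ contain the same $2k$-general pairs, and they differ by a set of dimension less than $2s$. Hence the set of $y\in Y(K)$ with $R_y\sim_k Z'$ has dimension $s$.

Consider the $L$-definable map $\zeta:y\mapsto R_y/{\sim_k}$, and let $A\supseteq\F$ be a small field over which it is defined. Let $\xi$ be a value of $\zeta$ whose fiber has dimension $s$, and let $w$ be a tuple from the field interalgebraic with $\xi$. Pick $y$ in the fiber with $\td(y/A(w))=s$. Since $w$ is algebraic over $A(y)$ and $\td(y/A)\leq s$, the tuple $w$ is algebraic over $A$, and so is $\xi$. The set of such $\xi$ is definable, hence finite. Finally, the $\sim_k$-class of $Z'$ determines $X'$, since $Z'$ contains a $k$-general pair. This proves Claim~\ref{finite}.

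For each web $(V_1,C_1,W_1)$ in $\G$ and each $v_1\in V_1$, consider the germ on $C_1$ of the map $c_1\mapsto (W_1)_{v_1,c_1}$. These germs and their transforms by the morphisms of $\G$ form a constructible set on which $\G$ acts. Let $O_0$ be the $\G(P)$-orbit of the germ given by $o$ and $v$. The proof of Proposition~\ref{presentation}.1 shows that any automorphism fixing $p$ fixes $O_0$. So $O_0$ is algebraic over $e$.

Conversely, suppose that $\sigma$ fixes $O_0$. Then there is a morphism $(g,h):\sigma o\to o$ over $P$ such that $(\sigma Y)_{c'}=Y_{h(c')}$ for generic $c'$. There is a $k$-general pair $(c',x')$ on $\sigma Y$ with $x'\in\sigma X$, and then $(h(c'),x')$ is a $k$-general pair on $Y$. So the trace of $\sigma X$ on $Y$ has dimension $s$. By Claim~\ref{finite}, $e$ is algebraic over $O_0$. The last statement follows from Proposition~\ref{groups}.
\end{proof}

In a pair of algebraically closed valued fields, algebraic orbits are imaginaries of the \emph{pure pair}, that is, of $(K,P)$ without its valuation. The next result shows that the two reducts have to be mixed, as they are in an orbit sort.

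\begin{Proposition}\label{acvf}
Let $T$ be the theory of algebraically closed valued fields of residue characteristic zero. Some imaginary of $T_P$ is not interalgebraic with any tuple made of imaginaries of the valued field $K$ and imaginaries of the pure pair.
\end{Proposition}

\begin{proof}
We first compare algebraic closures.

\begin{Claim}\label{acl}
Let $z\in K\setminus P$, and let $d$ be an imaginary of one of the two reducts. If $d$ is algebraic over $z$ in $T_P$, then it is algebraic over $z$ in that reduct.
\end{Claim}

Write $d=f(w)$, where $f$ is definable in the reduct without parameters. Adding elements of $P$ to $w$, we may assume that $zw$ is $P$-independent. Let $(w_i)_{i<\omega}$ be realizations of $q=\tp_L(w/z)$ which are algebraically independent over $z$. Let $c_i$ be the part of $w_i$ corresponding to the coordinates of $w$ in $P$. The sequence $(c_i)_i$ is independent from $z$. By Fact~\ref{bv}.1, without changing the $L$-type of $(w_i)_i$ over $z$, we may assume that the $c_i$ lie in $P$ and that $(w_i)_i$ is independent from $P$ over $z$ and the $c_i$. By Fact~\ref{bv}.2, each $w_i$ then has the $L_P$-type of $w$ over $z$. So the $f(w_i)$ take finitely many values.

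Suppose that the reduct is the pure pair. The $w_i$ are algebraically independent over $P(z)$, and the $c_i$ are algebraically independent. By \cite[Section~7]{BPV}, the $w_i$ are therefore independent over $z$ in the sense of forking in the pure pair. Since $f(w_i)=f(w_j)$ for some $i\neq j$, this value is algebraic over $z$, and so is its conjugate $d$.

Suppose that the reduct is the valued field. Choose the original sequence so that $f(w_i)$ is a new value whenever this is possible. At some stage $i$, every realization of $q$ independent from $w_{<i}$ over $z$ has its value among the $f(w_j)$, $j<i$. So one fiber of $f$ meets $q$ in a set of full dimension. By conjugation, so does the fiber over each $L$-conjugate of $d$ over $z$. Each of these conjugates is then one of the $f(w_j)$, $j<i$. This proves Claim~\ref{acl}.

Now take $z\in K\setminus P$ with $\val(z)<0$. Let $e$ and $e_0$ be the codes of
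\[
X=\{az+t : a,t\in P,\ \val(a)=0\}\quad\text{and}\quad P^\times z+P.
\]
Thus $e$ is interdefinable with the orbit of $(z,0)$ under the affine group of $P$, acting on the product of $K$ and its value group by $(a,t)\cdot(y,\alpha)=(ay+t,\alpha+\val(a))$.

Let $\mathfrak q$ be the global $L$-type of elements whose valuation is below the whole value group. It is invariant over $\emptyset$. Choose a transcendental $a\in P$ with $\val(a)=0$, and $t\in P$ realizing $\mathfrak q$ over a small model containing $z$ and $a$. Then $z'=az+t$ also realizes $\mathfrak q$ over this model, and $e$ is definable over each of $z$ and $z'$.

Let $d$ be an imaginary of one of the reducts which is algebraic over $e$. By Claim~\ref{acl}, it is algebraic over $z$ and over $z'$ in that reduct. If the reduct is the valued field, invariance of $\mathfrak q$ shows that $d$ is algebraic over $\emptyset$. In the pure pair, $z'$ has $U$-rank $2$ over $z$ and lies in an $e_0$-definable set of rank $2$. So $z$ and $z'$ are independent over $e_0$, and $d$ is algebraic over $e_0$.

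It therefore suffices to check that $e$ is not algebraic over $e_0$. Let $\lambda\in P$ with $\val(\lambda)<0$. All elements of negative valuation have the same $L$-type, so by Fact~\ref{bv}.2 some automorphism of the pair sends $z$ to $\lambda z$. It fixes $e_0$ and sends $X$ to $\lambda X$. The sets $\lambda X$ are distinct for distinct values of $\val(\lambda)$, so $e$ has infinitely many conjugates over $e_0$.
\end{proof}

\end{document}
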